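\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\begin{center}
\textbf{\LARGE Commuting Pairs, Sylow Subgroups\\[0.5ex] and a Chromatic Landau Theorem}\\[3ex]
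Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that a finite group with $r$ conjugacy classes of commuting pairs of $p$-elements has Sylow $p$-subgroups of order at most $2^{r^C}$, where $C$ is an absolute constant. This is a version of Landau's theorem at a single prime; for elements instead of pairs, no bound exists. It follows that at every height $n\ge 2$ only finitely many $p$-completed classifying spaces of finite groups have a given Euler characteristic in Morava $K$-theory.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this note is the extent to which a count of conjugacy classes at one prime controls the size of a finite group at that prime. We show that counting commuting pairs suffices, and we give a quantitative bound.

By a theorem of Landau \cite{landau}, only finitely many finite groups have a given number $k$ of conjugacy classes. Brauer's Problem~3 \cite{brauer} asks for good bounds. Pyber \cite{pyber} proved $\log|G|\le k^{1+o(1)}$, and his estimate was refined in \cite{keller,bmt}. The order of $G$ is even bounded in terms of the number of classes of elements of prime power order \cite{hk}, and in terms of the maximum over all primes $p$ of the number of classes of $p$-elements \cite{ckms}.

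At a single prime, the analogous statement is false. The affine group $\F_q\rtimes\F_q^\times$ with $q=p^f$ has two classes of $p$-elements, while the order $|G|_p$ of its Sylow $p$-subgroup is $q$. One remedy is to count the characters in the principal $p$-block. This is the principal block case of Brauer's Problem~21, solved in \cite{mrs}, and the count involves the modular representations of $G$ and of its centralizers.

Topology suggests a different remedy, which refers to $p$-elements only. Denote by $k_{n,p}(G)$ the number of conjugacy classes of $n$-tuples of pairwise commuting $p$-elements of $G$. This is the number of $G$-bundles on the $n$-torus whose holonomy group is a $p$-group, and hence the $p$-typical analogue of the dimension of the torus state space in finite gauge theory \cite{dw}. Hopkins, Kuhn and Ravenel \cite{hkr} identified it with the Euler characteristic of the classifying space $BG$ in Morava $K$-theory of height $n$. We are thus led to the \emph{chromatic Landau problem}: For which $n$ is $|G|_p$ bounded in terms of $k_{n,p}(G)$? We do not know of a printed source for this question, nor of an earlier bound at any height. Without the restriction to $p$-elements, the number of classes of commuting pairs is compared with the class number in \cite{etingof}.

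The affine groups exclude $n=1$. We prove that this is the only exception:
\\[2ex]
\noindent\textbf{Theorem~\ref{thmmain}.} {\slshape There is an absolute constant $C$ such that
\[
\log_2|G|_p\le k_{n,p}(G)^C
\]
for every finite group $G$, every prime $p$ and every $n\ge2$.}
\\[2ex]
The proof depends on the classification of finite simple groups. The logarithm cannot be omitted (Remark~\ref{remsym}).

The main difficulty is that commuting pairs do not lift from quotients, so that $k_{2,p}$ can increase on passing to a quotient. We first show that every large chief factor of $G$ owes its contribution to $|G|_p$ to a large finite field (Proposition~\ref{propfield} and Lemma~\ref{lemsizes}). For a vector $v\neq0$ over this field, the pairs $(v,\lambda v)$ fall into many conjugacy classes. We then find a chief factor from which many such pairs do lift (Proposition~\ref{propprime}).

Two consequences are drawn. Decomposing bundles on the torus according to their restriction to a circle, we obtain that $|G|_p$ is bounded as soon as all centralizers of $p$-elements have few classes of $p$-elements (Corollary~\ref{corcent}). In homotopy theory, we obtain that the Euler characteristic at any height $n\ge2$ determines $BG^\wedge_p$ up to finitely many possibilities (Corollary~\ref{corfinite}).

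\section{Commuting tuples and simple groups}
In this section, we record the direct consequences of having few commuting pairs and state the results on simple groups that will be used. All groups are finite unless they are algebraic groups or free abelian, the identity counts as a $p$-element, and logarithms are to base two.

\subsection{Commuting tuples}\label{sectuples}
Sorting tuples by the class of their first entry gives the standard formula
\begin{equation}\label{eqnred}
k_{n,p}(G)=\sum_{[g]}k_{n-1,p}(C_G(g))\ ,
\end{equation}
where $[g]$ runs over the classes of $p$-elements. The summand for $g=1$ shows that $k_{n,p}(G)$ is non-decreasing in $n$.

Since $p$-elements lift to $p$-elements, $k_{1,p}(G/N)\le k_{1,p}(G)$. For pairs this fails: By \eqref{eqnred}, an extraspecial group of order $32$ has $2\cdot17+15\cdot10=184$ classes of commuting pairs, whereas its quotient by the center has $256$.

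Until the end of the proof of Theorem~\ref{thmmain}, we fix a group $G$ of order divisible by $p$ and a chief series
\[
1=M_0<M_1<\dots<M_s=G\ ,\qquad X_j=M_j/M_{j-1}\ ,
\]
and we put $r=k_{2,p}(G)\ge3$ and $u=r^2+2$.

\begin{definition}
A non-negative quantity is \emph{small} if it is at most $r^{c}$ for an absolute constant $c$. In formulas, we write $r^{O(1)}$ for such a quantity.
\end{definition}

We will use twice that a number $x\ge1$ with $x\le r^{O(1)}(\log 2x)^3$ is small.

\begin{lemma}\label{lemelem}
\begin{enumerate}
\item[(a)] Every $p$-element of $G$ has order at most $r$. In particular, $p\le r$, and the alternating group $A_u$ is not a section of $G$.
\item[(b)] Every quotient of $G$ has at most $r$ classes of $p$-elements.
\item[(c)] At most $r$ of the $X_j$ have order divisible by $p$. Each non-abelian one among these is a product of at most $r$ simple groups.
\end{enumerate}
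\end{lemma}

\begin{proof}
Let $x$ be a $p$-element of maximal order $p^e$. The $p^e$ pairs $(x,x^i)$ are pairwise non-conjugate, so $p^e\le r$. Since $u\ge p^{e+1}+2$, the group $A_u$ contains an element of order $p^{e+1}$. This proves (a). Part (b) follows from $k_{1,p}(G/N)\le k_{1,p}(G)\le r$.

If $p$ divides $|X_j|$, then $M_j\setminus M_{j-1}$ contains a class of $p$-elements. If moreover $X_j=T^t$ with $T$ non-abelian simple, then the number of non-trivial coordinates of a $p$-element of $X_j$ is invariant under conjugation and takes all values from $0$ to $t$. Now (c) follows from (b).
\end{proof}

\subsection{Simple groups}\label{secsimple}
Up to finitely many exceptions, a non-abelian simple group $T$ is alternating or \emph{of Lie type}. By the latter we mean $T=O^{p_0'}(\bG^\sigma)$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $p_0$ and $\sigma$ is a Steinberg endomorphism. Choose a $\sigma$-stable maximal torus $\bT$ in a $\sigma$-stable Borel subgroup $\bT\bU$. The character lattice $\Lambda$ of $\bT$ is the root lattice, and $\sigma$ acts on $\Lambda\otimes\mathbb{R}$ as an isometry multiplied by a real number $q_T\ge\sqrt2$. We need the following facts.

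\begin{enumerate}
\item[(S1)] For $T$ of Lie type, $|T|\le(q_T+1)^{\dim\bG}$, $[\bG^\sigma:T]\le\rk\bG+1$ and $|\Out(T)|=O(\rk\bG\cdot\log q_T)$. The group $\bU^\sigma$ is a Sylow $p_0$-subgroup of $T$. If $A_u$ is not a section of $T$, then $\rk\bG=O(u)$, as one sees from the Weyl group. We refer to \cite[Chapter~2]{gls}.
\item[(S2)] If a quasisimple absolutely irreducible subgroup of $\GL_d(\F_q)$ has a simple quotient $T$ of Lie type, then $\log q_T=O(\log q\cdot\log 2d)$. In non-defining characteristic, this follows from the Landazuri--Seitz bounds \cite[Theorem~5.3.9]{kl}. In defining characteristic, it follows from Steinberg's tensor product theorem \cite[Proposition~5.4.6 and Remark~5.4.7]{kl}.
\item[(S3)] Every simple group, and hence every quasisimple group, is generated by two elements \cite{ag}.
\item[(S4)] In every group $H$, the largest normal $p$-subgroup $O_p(H)$ is an intersection of three Sylow $p$-subgroups \cite{zenkov}. In particular, $O_p(H)=1$ implies $|H|\le|H|_{p'}^3$, where $|H|_{p'}=|H|/|H|_p$.
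\end{enumerate}

\begin{lemma}\label{lemorbit}
Let $T$ be of Lie type in characteristic $p$ and $S$ a Sylow $p$-subgroup. Then every orbit of $N_T(S)$ on $S\setminus\{1\}$ has length at least $(q_T-1)/(\sqrt3\,(\rk\bG+1))$.
\end{lemma}

\begin{proof}
Take $S=\bU^\sigma$ and write a non-trivial element of $S$ as a product of root elements of $\bG$ in a fixed order. If the coordinate at the root $\alpha$ is non-zero, its stabilizer in $\bT^\sigma$ lies in $\ker\alpha$. Hence, its $\bT^\sigma$-orbit has length at least the order $a$ of the character $\alpha|_{\bT^\sigma}$. The character group of $\bT^\sigma$ is $\Lambda/(\sigma-1)\Lambda$ \cite[Section~3.2]{carter}, so $a\alpha=(\sigma-1)\chi$ with $0\ne\chi\in\Lambda$. Therefore,
\[
a\|\alpha\|\ge(q_T-1)\|\chi\|\ge(q_T-1)\|\alpha\|/\sqrt3\ .
\]
By (S1), the index of $T\cap\bT^\sigma$ in $\bT^\sigma$ is at most $\rk\bG+1$.
\end{proof}

\begin{definition}
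A chief factor is \emph{algebraic} if it is an elementary abelian $p$-group or a power of a simple group of Lie type in characteristic $p$.
\end{definition}

\begin{lemma}\label{lemnonalg}
If $X_j$ is not algebraic, then $\log|X_j|_p$ is small.
\end{lemma}

\begin{proof}
We may assume that $X_j=T^t$ is non-abelian of order divisible by $p$, so $t\le r$. If $T$ is alternating, its degree is less than $u$. Apart from finitely many groups, this leaves $T$ of Lie type in characteristic $p_0\ne p$. The adjoint representation embeds $T$ in $\GL_e(\overline{\F}_{p_0})$, and $e=\dim\bG$ is small by (S1). A $p$-subgroup of this group is conjugate to a group of monomial matrices. Since its elements have order at most $r$, we get $|T|_p\le e!\,r^e$.
\end{proof}

\section{The order of a Sylow subgroup}
It remains to bound the algebraic chief factors. Our first step is to attach a finite field to each of them. The argument follows the usual analysis of primitive linear groups, as for instance in \cite{bcp}.

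\begin{proposition}\label{propfield}
Let $N$ be a group of which $A_u$ is not a section, and let $V$ be an irreducible $\F_pN$-module on which $N$ has at most $r$ orbits. Then there are a decomposition $V=W_1\oplus\dots\oplus W_t$ and subfields $F_i\subset\End(W_i)$ such that $N$ permutes the pairs $(W_i,F_i)$ transitively and both $t$ and $d=\dim_{F_i}W_i$ are small.
\end{proposition}

\begin{proof}
Choose a decomposition into non-zero summands permuted by $N$, with $t$ maximal. The permutation action is transitive by irreducibility. The number of non-zero components of a vector is invariant, so $t\le r$. The stabilizer $N_1$ of $W=W_1$ acts irreducibly and primitively on $W$. It has at most $r$ orbits on $W$, because an element of $N$ sending a non-zero vector of $W$ into $W$ lies in $N_1$.

Let $F\subset\End(W)$ be maximal among the subfields normalized by $N_1$, and transport it to the other summands. Put $q=|F|$. Let $H\le\GL(W)$ be generated by $F^\times$ and the image of $N_1$, and let $H_0=C_H(F)$. Then $H$ is primitive, $A_u$ is not a section of $H$, and $[H:H_0]\le\log q$.

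Suppose that $A$ is normal in $H$ and $F^\times\le A\le H_0$. By Clifford's theorem, $W$ is a homogeneous $A$-module, so $A$ spans a simple algebra. Its center is a field that contains $F$ and is normalized by $H$. By the choice of $F$,
\begin{equation}\label{eqncentral}
\text{$A$ spans a central simple $F$-algebra.}
\end{equation}
In particular, every abelian normal subgroup of $H$ contained in $H_0$ lies in $F^\times$.

Let $J$ be the Fitting subgroup of $H_0$. Then $Z(J)=F^\times$. If $J$ had class $c\ge3$, the term $\gamma_{c-1}(J)$ of its lower central series would be abelian, hence central, which is impossible. Thus, $[J,J]\le F^\times$. Elements of different cosets of $F^\times$ in $J$ are therefore eigenvectors, with different characters, for the conjugation action of $J$ on $\End_F(W)$. This gives $[J:F^\times]\le d^2$.

Let $T_1,\dots,T_k$ be the components of $H_0$, and let $B_i$ be the $F$-span of $T_i$. The algebras $B_i$ commute with each other. Each is semisimple, since $F^\times T_i$ is subnormal in $H$. By \eqref{eqncentral} for $A=F^\times T_1\cdots T_k$, each has center $F$. Hence, $B_i$ is a matrix algebra over $F$ of some degree $d_i\ge2$, and $d_1\cdots d_k\le d$. It follows that $k\le\log d$ and that $T_i$ is an absolutely irreducible subgroup of $\GL_{d_i}(F)$. Its center has order less than $q$, and $A_u$ is not a section of it. From (S1) and (S2) we obtain
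\[
\log|T_i|\le r^{O(1)}\log q\cdot\log 2d\ .
\]

The generalized Fitting subgroup $J^*=JT_1\cdots T_k$ of $H_0$ thus satisfies $\log|J^*|\le r^{O(1)}\log q\cdot(\log2d)^2$. By (S3), it is generated by $F^\times$ and at most $4\log d$ further elements. Its centralizer in $H_0$ is $Z(J^*)=F^\times$, so $|H_0|\le q\,|J^*|^{4\log d}$. Finally, $H$ has at most $r$ orbits on $W$, whence
\[
d\log q\le\log r+\log|H|\le r^{O(1)}\log q\cdot(\log 2d)^3\ .
\]
Therefore, $d$ is small.
\end{proof}

In the situation of the proposition, we say that an element of $N$ \emph{acts linearly} if it stabilizes each $W_i$ and is $F_i$-linear on it. These elements form a normal subgroup of index at most $t!\,f^t$, where $f=[F_1:\F_p]$.

We now associate to every algebraic chief factor $X=M/L$ in our series a subgroup $N_X\le G$ containing $L$ and an elementary abelian $p$-subgroup $V_X\le X$:
\begin{itemize}
\item If $X$ is abelian, $N_X=G$ and $V_X=X$.
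\item If $X$ is non-abelian, choose a Sylow $p$-subgroup $S$ of $X$. Then $N_X$ is the stabilizer of $S$ in $G$, and $V_X$ is a minimal non-trivial $N_X$-invariant subgroup of $Z(S)$.
\end{itemize}
In both cases, $V_X$ is an irreducible $\F_pN_X$-module, and
\begin{equation}\label{eqnfusion}
\text{tuples in $V_X$ that are conjugate under $G$ are conjugate under $N_X$.}
\end{equation}
In the second case, this is Burnside's argument: If the tuples $v$ and $v^g$ lie in $Z(S)$, then $S$ and $S^g$ are Sylow subgroups of $C_X(v^g)$, so they are conjugate in this centralizer.

By \eqref{eqnfusion} and Lemma~\ref{lemelem}, Proposition~\ref{propfield} applies to $N_X$ and $V_X$. We fix the resulting summands and fields, and denote by $f(X)$ the degree of these fields over $\F_p$. Let $f$ be the largest of the numbers $f(X)$, or $f=1$ if there is no algebraic factor. Furthermore, let $G_0$ be the normal subgroup of those elements of $G$ that act linearly on all abelian algebraic factors and by inner automorphisms on all non-abelian algebraic factors.

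\begin{lemma}\label{lemsizes}
We have $\log|G|_p\le r^{O(1)}f$ and $\log[G:G_0]\le r^{O(1)}\log 2f$.
\end{lemma}

\begin{proof}
Let $X$ be algebraic. Proposition~\ref{propfield} and $p\le r$ give $\log|V_X|\le r^{O(1)}f$. If $X=T^t$ is non-abelian, then $V_X$ is invariant under the normalizer of $S$ in $X$. Applying Lemma~\ref{lemorbit} to a non-trivial coordinate of an element of $V_X$, we find $\log q_T\le r^{O(1)}f$. By (S1) and $t\le r$, both $\log|X|$ and $|\Out(T)|$ are then at most $r^{O(1)}f$.

The first claim follows with Lemmas~\ref{lemelem}~(c) and~\ref{lemnonalg}. For the second, note that $G_0$ is an intersection of at most $r$ subgroups, each of index at most $t!\,f^t$ or $t!\,|\Out(T)|^t$ for some $t\le r$.
\end{proof}

The next proposition is the step in which commuting pairs are produced. For a prime $\ell\ne p$, we write $\ord_\ell(p)$ for the multiplicative order of $p$ modulo $\ell$. Primes for which this order is large play a similar role in Hering's work on transitive linear groups \cite{hering}, and commutator maps invariant under a cyclic group are studied in this way by Higman \cite{higman}.

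\begin{proposition}\label{propprime}
Let $\ell\ne p$ be a prime. Suppose that, for some algebraic factor $X$, an $\ell$-element $g\in N_X\cap G_0$ acts linearly and non-trivially on $V_X$. Then $\ord_\ell(p)$ is small.
\end{proposition}

\begin{proof}
Put $o=\ord_\ell(p)$. By Lemma~\ref{lemnonalg}, we may assume $|X_i|_p<p^o$ for every non-algebraic factor $X_i$. Among all pairs $(X,g)$ satisfying the hypothesis for $\ell$, choose one for which the index $j$ of $X=X_j$ is minimal. Write $L=M_{j-1}$ and $V=V_X$. We proceed in four steps.

\begin{enumerate}
\item \emph{We make $g$ centralize the non-abelian algebraic factors below $X$.} Let $G_1$ be the subgroup of $G_0$ centralizing all non-abelian algebraic $X_i$ with $i<j$. It is normal in $G$. We claim that $G_0=G_1(G_0\cap L)$.

Take $x\in G_0$ and go through these factors $X_i$ from the top down. The normal subgroup $G_0\cap M_i$ either lies in $M_{i-1}$ or maps onto $X_i$. In the first case, $[G_0,M_i]\le M_{i-1}$, so $x$ centralizes $X_i$. In the second case, we can multiply $x$ by an element of $G_0\cap M_i$ to make it centralize $X_i$, because it induces an inner automorphism. This does not change its action on the higher factors. The claim follows.

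Consequently, $gL$ contains an element of $G_1$. Replacing $g$ by the $\ell$-part of this element, we may assume $g\in G_1$.

\item \emph{We find a $p$-subgroup $P$ normalized by $g$ such that $g$ centralizes $P\cap L$.} Let $A$ be the intersection of $G_1$ with the preimage of $V$ in $G$, and let $P$ be a Sylow $p$-subgroup of $A$. Since $g\in G_1$ and $G_1$ is normal,
\begin{equation}\label{eqnimage}
[V,g]\le AL/L=PL/L\le V\ .
\end{equation}
By the Frattini argument in $A\langle g\rangle$, some element of $Ag$ normalizes $P$. As $A$ acts trivially on $V$, the $\ell$-part of this element acts on $V$ in the same way as $g$. It also lies in $G_1$. We may therefore assume that $g$ normalizes $P$.

Put $Q=P\cap L$. For $i<j$, the group $(P\cap M_i)/(P\cap M_{i-1})$ embeds $g$-equivariantly in $X_i$, and $g$ acts trivially on it:
\begin{itemize}
\item If $X_i$ is not algebraic, it is a $p$-group of order less than $p^o$ and has no automorphism of order $\ell$.
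\item If $X_i$ is algebraic and non-abelian, it is trivial, because $P\le G_1$ and $Z(X_i)=1$.
\item If $X_i$ is algebraic and abelian, then $g\in G_0$ acts linearly on $X_i$, hence trivially by the minimality of $j$.
\end{itemize}
Since the order of $g$ is prime to $p$, it follows that $g$ centralizes $Q$.

\item \emph{We obtain an invariant commutator map.} The centralizer of $Q$ in $P\langle g\rangle$ is normal and contains $g$. Hence, it contains $R=[P,g]$. By \eqref{eqnimage} and coprime action, $R$ maps onto $U=[V,g]$, and the kernel $R\cap Q$ is central in $R$. Taking commutators of lifts thus defines a biadditive alternating map
\[
\beta:U\times U\longrightarrow R\cap Q\ ,
\]
where we write both groups additively. It satisfies $\beta(gv,gw)=\beta(v,w)$ by the second step. Every pair with $\beta(v,w)=0$ lifts to a commuting pair of $p$-elements of $G$.

\item \emph{We count classes of such pairs.} Choose a summand $W$ of $V$ on which $g$ acts non-trivially. Let $F$ be its field and $d=\dim_FW$. Let $U_1$ be a minimal non-zero $g$-invariant $F$-subspace of $[W,g]\le U$. Then $F$ and $\zeta=g|_{U_1}$ generate a field $F(\zeta)$ over which $U_1$ is one-dimensional, so $[F(\zeta):F]\le d$. As $g$ has no non-zero fixed vector in $[W,g]$, the order of $\zeta$ is a non-trivial power of $\ell$. Hence, $[\F_p(\zeta):\F_p]\ge o$, and the field
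\[
E=\F_p(\zeta+\zeta^{-1})
\]
has degree at least $o/2$. Since $[E:E\cap F]=[EF:F]\le d$, the degree $e$ of $E\cap F$ over $\F_p$ satisfies $e\ge o/(2d)$.

Fix $0\ne v\in U_1$. For every integer $k$,
\[
\beta(v,\zeta^kv)=\beta(\zeta^{-k}v,v)=-\beta(v,\zeta^{-k}v)\ .
\]
The field $E$ is additively generated by $1$ and the elements $\zeta^k+\zeta^{-k}$. Together with $\beta(v,v)=0$, this shows $\beta(v,\lambda v)=0$ for all $\lambda\in E$. In particular, the $p^e$ pairs $(v,\lambda v)$ with $\lambda\in E\cap F$ lift to commuting pairs of $p$-elements.

Suppose that the lifts for $\lambda$ and $\lambda'$ are conjugate in $G$. By \eqref{eqnfusion}, some element of $N_X$ fixes $v$ and sends $\lambda v$ to $\lambda'v$. This element stabilizes $W$ and is $F$-semilinear on it, so $\lambda'$ is one of the at most $e$ Galois conjugates of $\lambda$. We conclude that $r\ge p^e/e\ge e-1$.
\end{enumerate}
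Altogether, $o\le 2de\le2d(r+1)$, which is small.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmmain}
There is an absolute constant $C$ such that
\[
\log_2|G|_p\le k_{n,p}(G)^C
\]
for every finite group $G$, every prime $p$ and every $n\ge2$.
\end{theorem}

\begin{proof}
We may assume that $p$ divides $|G|$ and, by \eqref{eqnred}, that $n=2$. By Lemma~\ref{lemsizes}, it suffices to show that $f$ is small.

This is clear if there is no algebraic factor. Otherwise, choose $X$ with $f(X)=f$, and let $W$ be a summand of $V_X$, of dimension $d$ over its field. The elements of $N_X\cap G_0$ acting linearly on $V_X$ form a normal subgroup $N_0$ of $N_X$, and $\log[N_X:N_0]\le r^{O(1)}\log2f$ by Lemma~\ref{lemsizes}. Let $H\le\GL_d(\F_{p^f})$ be the group induced by $N_0$ on $W$. It is completely reducible by Clifford's theorem, so $O_p(H)=1$. It has at most $r\,[N_X:N_0]$ orbits on $W$. By (S4),
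\begin{equation}\label{eqnlower}
p^{fd}\le r\,[N_X:N_0]\,|H|_{p'}^3\ .
\end{equation}

An element of $H$ of prime order $\ell\ne p$ lifts to an $\ell$-element of $N_0$. By Proposition~\ref{propprime}, there is therefore a small integer $B\ge2$ with $\ord_\ell(p)\le B$ for all primes $\ell$ dividing $|H|_{p'}$. For any $a\ge1$ and odd $\ell\neq p$, the $\ell$-part of $p^a-1$ divides $a\,(p^{\ord_\ell(p)}-1)$. For odd $p$, the $2$-part of $p^a-1$ divides $a\,(p^2-1)$. Hence, the part of $p^a-1$ composed of primes with $\ord_\ell(p)\le B$ divides $a\prod_{o\le B}(p^o-1)$, and is at most $a\,p^{B^2}$. Since $|H|_{p'}$ divides $\prod_{i\le d}(p^{fi}-1)$, we obtain
\begin{equation}\label{eqnupper}
|H|_{p'}\le\big(fd\,p^{B^2}\big)^d\ .
\end{equation}
The numbers $d$, $B$ and $p$ are small. Thus, \eqref{eqnlower} and \eqref{eqnupper} give $f\le r^{O(1)}\log2f$, so $f$ is small.
\end{proof}

If all centralizers of $p$-elements have at most $b$ classes of $p$-elements, then \eqref{eqnred} writes $k_{2,p}(G)$ as a sum of at most $b$ terms of size at most $b$. This yields a form of the theorem in which no tuples appear:

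\begin{corollary}\label{corcent}
Suppose that, for every $p$-element $g\in G$, the centralizer $C_G(g)$ has at most $b$ conjugacy classes of $p$-elements. Then $\log_2|G|_p\le b^{2C}$.
\end{corollary}

\begin{remark}\label{remsym}
For no choice of $n$ and $p$ is $|G|_p$ itself bounded by a polynomial in $k_{n,p}(G)$. Indeed, $k_{n,p}(S_m)$ is at most the number of isomorphism classes of $\Z^n$-sets with $m$ elements. This is the coefficient of $x^m$ in $\prod_{d\ge1}(1-x^d)^{-a_d}$, where the number $a_d$ of subgroups of index $d$ in $\Z^n$ grows polynomially. The product converges for $|x|<1$, so $\log k_{n,p}(S_m)=o(m)$. On the other hand, $\log|S_m|_p$ grows linearly in $m$.
\end{remark}

\section{Application to Morava $K$-theory}
Let $K(n)$ be Morava $K$-theory of height $n\ge1$ at the prime $p$. For a finite group $G$, the cohomology $K(n)^*(BG)$ has finite rank over the graded field $K(n)^*$. We denote by $\chi_{n,p}(BG)$ the rank of its even part minus the rank of its odd part. By \cite[Theorem~B]{hkr},
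\begin{equation}\label{eqnhkr}
\chi_{n,p}(BG)=k_{n,p}(G)\ .
\end{equation}
Combining \eqref{eqnhkr} with Theorem~\ref{thmmain} and the affine groups from the introduction, we arrive at the solution of the chromatic Landau problem:

\begin{theorem}
For any prime $p$, the order of a Sylow $p$-subgroup of a finite group $G$ is bounded in terms of $\chi_{n,p}(BG)$ if and only if $n\ge2$. In this case,
\[
\operatorname{rank}_{K(n)^*}K(n)^*(BG)\ \ge\ \chi_{n,p}(BG)\ \ge\ (\log_2|G|_p)^{1/C}\ .
\]
\end{theorem}

A finite $p$-group carries only finitely many fusion systems. By Oliver's proof of the Martino--Priddy conjecture \cite{oliver1,oliver2}, finite groups with isomorphic $p$-fusion systems have homotopy equivalent $p$-completed classifying spaces. Hence:

\begin{corollary}\label{corfinite}
Let $n\ge2$ and $b\ge1$. As $p$ ranges over all primes and $G$ over all finite groups with $\chi_{n,p}(BG)\le b$, the spaces $BG^\wedge_p$ represent only finitely many homotopy types.
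\end{corollary}

\begin{remark}
Two questions remain open. The first is the true rate of growth. The symmetric groups in Remark~\ref{remsym} are far from the bound of Theorem~\ref{thmmain}, and we do not know whether $\log|G|_p$ is bounded by a power of $\log k_{2,p}(G)$, even for $p$-groups.

The second concerns saturated fusion systems. The number of classes of commuting pairs is defined for every such system on a finite $p$-group $S$, and one may ask whether it bounds $|S|$. Our proof uses a chief series of an ambient finite group, so it does not apply to exotic systems.
\end{remark}

\small
\begin{thebibliography}{CKMS}

\bibitem[AG]{ag} M.~Aschbacher, R.~Guralnick. Some applications of the first cohomology group. \emph{J. Algebra} 90 (1984).

\bibitem[BCP]{bcp} L.~Babai, P.~J.~Cameron, P.~P.~P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79 (1982).

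\bibitem[BMT]{bmt} B.~Baumeister, A.~Mar\'oti, H.~P.~Tong-Viet. Finite groups have more conjugacy classes. \emph{Forum Math.} 29 (2017).

\bibitem[Br]{brauer} R.~Brauer. Representations of finite groups. In: \emph{Lectures on Modern Mathematics I}. Wiley, 1963.

\bibitem[Ca]{carter} R.~W.~Carter. \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}. Wiley, 1985.

\bibitem[CKMS]{ckms} B.~\c{C}{\i}narc{\i}, T.~M.~Keller, A.~Mar\'oti, I.~I.~Simion. More on Landau's theorem and conjugacy classes. arXiv:2406.11199.

\bibitem[DW]{dw} R.~Dijkgraaf, E.~Witten. Topological gauge theories and group cohomology. \emph{Comm. Math. Phys.} 129 (1990).

\bibitem[Et]{etingof} P.~Etingof. On some properties of quantum doubles of finite groups. arXiv:1208.4874.

\bibitem[GLS]{gls} D.~Gorenstein, R.~Lyons, R.~Solomon. \emph{The Classification of the Finite Simple Groups, Number 3}. Amer. Math. Soc., 1998.

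\bibitem[He]{hering} C.~Hering. Transitive linear groups and linear groups which contain irreducible subgroups of prime order. \emph{Geom. Dedicata} 2 (1974).

\bibitem[HK]{hk} L.~H\'ethelyi, B.~K\"ulshammer. Elements of prime power order and their conjugacy classes in finite groups. \emph{J. Aust. Math. Soc.} 78 (2005).

\bibitem[Hi]{higman} G.~Higman. Suzuki 2-groups. \emph{Illinois J. Math.} 7 (1963).

\bibitem[HKR]{hkr} M.~J.~Hopkins, N.~J.~Kuhn, D.~C.~Ravenel. Generalized group characters and complex oriented cohomology theories. \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem[Ke]{keller} T.~M.~Keller. Finite groups have even more conjugacy classes. \emph{Israel J. Math.} 181 (2011).

\bibitem[KL]{kl} P.~Kleidman, M.~Liebeck. \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge Univ. Press, 1990.

\bibitem[La]{landau} E.~Landau. \"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante. \emph{Math. Ann.} 56 (1903).

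\bibitem[MRS]{mrs} A.~Moret\'o, N.~Rizo, A.~A.~Schaeffer Fry. Brauer's Problem 21 for principal blocks. Preprint, 2023.

\bibitem[Ol1]{oliver1} B.~Oliver. Equivalences of classifying spaces completed at odd primes. \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004).

\bibitem[Ol2]{oliver2} B.~Oliver. Equivalences of classifying spaces completed at the prime two. \emph{Mem. Amer. Math. Soc.} 180 (2006).

\bibitem[Py]{pyber} L.~Pyber. Finite groups have many conjugacy classes. \emph{J. London Math. Soc.} 46 (1992).

\bibitem[Ze]{zenkov} V.~I.~Zenkov. Intersections of nilpotent subgroups in finite groups. \emph{Fundam. Prikl. Mat.} 2 (1996).

\end{thebibliography}

\end{document}
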